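\documentclass[runningheads]{llncs}
\usepackage{amssymb,amsmath}
\usepackage{enumerate,tikz,hyperref}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\doendproof}

\begin{document}
\title{A Short Proof of the Edge-Density Bound for RAC Drawings with one Bend per Edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Edge-Density Bound for 1-Bend RAC Drawings}
\institute{}
\maketitle

\begin{abstract}
In a \emph{$1$-bend RAC drawing} of a graph, every edge consists of at most two
straight-line segments, and edges cross only at right angles. Angelini, Bekos,
F\"orster and Kaufmann proved that a graph on $n\geq 3$ vertices with such a drawing
has at most $5.5n-11$ edges. This is tight up to an additive constant.

We give a short proof of their theorem from Euler's formula and elementary geometry.
It places no restriction on which edges cross, or how often. The main ingredient is a
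local rule that distributes the bends among the cells of the drawing. With this rule,
the bound follows from a direct count in each face of the crossing-free subgraph.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Research on graphs ``beyond planarity'' asks what remains of the theory of planar graphs
when crossings of a restricted kind are allowed; see~\cite{survey} for a survey. One
such restriction, introduced by Didimo, Eades and Liotta~\cite{DEL}, requires all
crossings to be perpendicular. It is motivated by experiments in which large crossing
angles made drawings easier to read~\cite{HEH}.

Formally, a drawing is \emph{$k$-bend RAC} (right-angle-crossing) if its edges are
polylines with at most $k$ bends each and any two of them cross only at right angles. A
graph is \emph{$k$-bend RAC} if it has such a drawing. An $n$-vertex $0$-bend RAC graph
with $n\geq 4$ has at most $4n-10$ edges, whereas every graph is $3$-bend
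RAC~\cite{DEL}. For two bends, T\'oth~\cite{Toth} proved an upper bound of $20n-24$.

For one bend, Fulek, Keszegh and Mori\'c~\cite{FKM} obtained a linear bound by
discharging, and Arikushi et al.~\cite{AFKMT} improved it to $6.5n-13$. Building on this
work, Angelini, Bekos, F\"orster and Kaufmann~\cite{ABFK} reached $5.5n-11$. The journal
version of their paper~\cite{ABFKj} also constructs $1$-bend RAC graphs with $5.5n-72$
edges. More recently, Kaufmann et al.~\cite{density} derived from their Density Formula
a short proof of the bound $5n-10$ for connected \emph{non-homotopic} drawings, in which
every lens formed by two edges contains a vertex or a crossing. The construction just
mentioned shows that this hypothesis cannot be dropped, so their result does not cover
general $1$-bend RAC graphs. For these, we know of no proof of $5.5n-11$ other than the
one by Angelini et al.

\medskip\noindent\textit{Our contribution:} We give a short and self-contained proof of
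the bound $5.5n-11$ for all $1$-bend RAC graphs with $n\geq3$ vertices. The proof
in~\cite{ABFK} takes the two-phase discharging of~\cite{AFKMT} as given. It then augments
the drawing with curved edges, possibly parallel edges and self-loops, keeps track of the
biconnected components of the face boundaries, and runs an induction over edge deletions
from a triangulation, supported by a list of eleven small faces. We replace the
discharging by a single local assignment of bends to cells, and the remaining steps by
a direct count. Section~\ref{sec:preliminaries} fixes the notation and says which ideas
come from earlier work. The proof is in Section~\ref{sec:upper-bound}, and
Section~\ref{sec:conclusions} lists open problems.

\section{Notation and Overview of the Technique}
\label{sec:preliminaries}

Graphs are simple, and drawings obey the usual conventions: edges are simple arcs that do
not pass through vertices, and any common point of two edges, other than a shared
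endpoint, is a crossing that is not a bend. Adjacent edges may cross, and two edges may
cross several times. Since crossings are perpendicular, only two edges pass through each
of them. A bend is \emph{convex} on the side where its angle is less than $180^\circ$, and
\emph{reflex} on the other side.

Until the final theorem, $G=(V,E)$ is a connected $1$-bend RAC graph with $n\geq 4$
vertices, and $\Gamma$ is a $1$-bend RAC drawing of $G$ with as few crossings as
possible. We use two plane graphs derived from $\Gamma$.

The first is the \emph{planarization} $G'$, whose nodes are the vertices and the
crossings of $\Gamma$. We call its edges \emph{pieces} and, as in~\cite{density}, its
faces \emph{cells}. A piece is a crossing-free edge of $G$, or an \emph{inner piece}
joining two crossings, or a \emph{leg} of a vertex $v$, joining $v$ to a crossing. A leg
\emph{ends on} the other edge through this crossing. The \emph{size} $s(c)$ of a cell $c$
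is the length of its boundary walk, where a crossing-free edge has length~$2$ and every
other piece has length~$1$.

The second is the graph $G_0$ formed by all the vertices and the crossing-free edges. We
reserve the word \emph{face} for $G_0$. For a face $f$, let $m(f)$ be the number of
crossed edges drawn in $f$. Let $\ell(f)$ be the number of edges on its boundary, where an
edge with $f$ on both sides counts twice. Let $h(f)\geq1$ be the number of connected
components of its boundary, including isolated vertices. With $t(f)=\ell(f)+2h(f)-4$, we
have
\begin{equation}
\label{eq:sums}
\sum_f \Bigl(m(f)+\frac{\ell(f)}{2}\Bigr)=|E|
\qquad\text{and}\qquad
\sum_f t(f)=2n-4 .
\end{equation}
The first identity is clear. The second is a form of Euler's formula. It holds for $n$
isolated vertices, and it is preserved when an edge is inserted: the sum of the values
$\ell$ grows by $2$, and either two boundary components of a face are joined, or a face
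is split in two and the sum of the values $h$ grows by $1$.

The number $t(f)$ is a standard measure, namely the number of triangles needed to
triangulate $f$. By Eq.~\ref{eq:sums}, it suffices to show that each face accounts for at
most $\frac{11}{4}$ edges per triangle.

Several ingredients of our proof are known. The use of a crossing-minimal drawing, the
redrawing step in Lemma~\ref{lem:walls}, and the idea of paying for small cells with bends
are due to~\cite{FKM,AFKMT}. There, every bend first goes to its convex side, and
two-sided cells that remain underpaid are compensated in a second phase. Our first rule
below keeps this choice for inner pieces. The fact that a vertex has only one
perpendicular to a segment is also used in~\cite{DEL,FKM}. Counting face by face, and
using the simplicity of $G$ in small faces, follows~\cite{AFKMT,ABFK}; in particular,
Lemma~\ref{lem:crossed} is the counterpart of Lemma~1 in~\cite{ABFK}. What is new is the
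rule for bends on legs, and the count that needs no augmentation of the drawing. No result
of these papers is assumed.

\section{A Short Proof of the Upper Bound}
\label{sec:upper-bound}

We divide the two sides of each edge into \emph{walls}. The walls of a straight edge are
its two sides. An edge with a bend has three walls: its entire reflex side, and the convex
side of each of its two segments; see Fig.~\ref{fig:walls}a. A leg that ends on an edge
arrives from one side, so it ends on exactly one wall.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.88,>=stealth,
  vx/.style={circle,fill,inner sep=1.4pt},
  wall/.style={gray!60,line width=2pt}]
\begin{scope}
  \draw[wall] (-0.12,0.12)--(1.5,1.74)--(3.12,0.12);
  \draw[wall] (0.12,-0.12)--(1.38,1.14);
  \draw[wall] (1.62,1.14)--(2.88,-0.12);
  \draw[thick] (0,0) node[vx]{}--(1.5,1.5)--(3,0) node[vx]{};
  \node at (1.5,-0.7) {(a)};
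\end{scope}
\begin{scope}[xshift=5.9cm]
  \draw[thick] (-2,1.5)--(1.6,1.5) node[right]{$e$};
  \draw (0,0)--(0,1.8);
  \draw (0,0)--(-0.8,0.8)--(-0.8,1.8);
  \draw (0,0)--(-1.6,0.6)--(-1.6,1.8);
  \draw (0,0)--(1,0.7)--(1,1.8);
  \draw[->,gray] (-0.8,0.8)--(-0.35,1.05);
  \draw[->,gray] (-1.6,0.6)--(-1.15,0.9);
  \draw[->,gray] (1,0.7)--(0.5,1);
  \node[vx,label=below:$v$] at (0,0) {};
  \node[above right] at (0,1.5) {$q$};
  \node at (0,-0.7) {(b)};
\end{scope}
\begin{scope}[xshift=9.1cm]
  \draw[thick] (0,0)--(3.4,1.5) node[right]{$e$}--(-0.3,1.5) node[vx]{};
  \draw (0,0)--(1.7,1)--(1.7,1.8);
  \draw (0,0)--(0.7,0.85)--(0.7,1.8);
  \draw[->,gray] (0.7,0.85)--(1.15,1.05);
  \draw[->,gray] (1.7,1)--(2.1,1.22);
  \draw[->,gray] (3.4,1.5)--(2.6,1.33);
  \node[vx,label=below:{$v=q$}] at (0,0) {};
  \node at (1.6,-0.7) {(c)};
\end{scope}
\end{tikzpicture}
\caption{(a)~The three walls of an edge with a bend. (b)--(c)~Rule R.2, when the target
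$q$ is the end of a straight leg, and when it is $v$ itself. Arrows point from bends to the
cells that receive them.}
\label{fig:walls}
\end{figure}

\begin{lemma}
\label{lem:walls}
Let $v$ be a vertex and $W$ a wall of an edge $e$. At most one straight leg of $v$ ends on
$W$, and none does if $v$ is an endpoint of $e$.
\end{lemma}

\begin{proof}
Suppose that a straight leg of $v$ ends on $W$ at the point $y$. It is perpendicular to the
line $L$ that supports $e$ at $y$. Either $W$ lies along $L$, or $W$ is the reflex side of
$e$, and then $e$ lies in the closed half-plane bounded by $L$ that does not contain $v$. In
both cases, $y$ is the unique point of $W$ closest to $v$. This proves the first claim.

Now suppose also that $e=(v,u)$. Two segments starting at $v$ do not cross, so $e$ has a bend
and $y$ lies on its segment at $u$. Choose a point $y'$ on this segment between $y$ and
$u$, and redraw $e$ as the polyline $u\,y'\,v$. Apart from those of $e$, all segments of
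$\Gamma$ that meet $vy$ start at $v$. Hence, if $y'$ is close enough to $y$, then $vy'$ meets
the other edges only in $v$. The new drawing is $1$-bend RAC, has no new crossing, and has
lost the crossing $y$. This contradicts the choice of~$\Gamma$.
\end{proof}

The next lemma is the core of the proof. It applies to the unbounded cell as well as to the
bounded ones.

\begin{lemma}
\label{lem:bends}
Each bend of a crossed edge can be given to one incident cell, in such a way that every
cell $c$ receives at least $4-s(c)$ bends.
\end{lemma}

\begin{proof}
For each vertex $v$ and each wall $W$ of an edge $e$, we fix a \emph{target} $q$ on $e$. If
$v$ is an endpoint of $e$, then $q=v$. If a straight leg of $v$ ends on $W$, then $q$ is the
crossing at which it ends. Otherwise, $q$ is either endpoint of $e$. By
Lemma~\ref{lem:walls}, this is well defined, and a leg of $v$ that ends on $W$ has a bend
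if and only if it does not end at $q$. We distribute the bends by two rules; see
Figs.~\ref{fig:walls}b and~\ref{fig:walls}c.
\begin{enumerate}[R.1]
\item A bend on an inner piece goes to the cell on its convex side.
\item A bend on a leg of $v$ that ends on $W$ at $y$ goes to the side of the leg that faces
the target, that is, to the cell that lies at $y$ between the leg and the part of $e$
leading to $q$.
\end{enumerate}

Let $c$ be a cell with $s(c)\leq 3$. Since $G'$ is connected, has no loops and has more than
one piece, $c$ is bounded by a cycle of two or three pieces. Only crossing-free edges join
two vertices, so a cycle through such an edge has length at least $4$ in our count. Hence,
the boundary of $c$ contains no crossing-free edge and at most one vertex. Note that it
switches from one edge to another at each crossing. There are three cases.

\begin{enumerate}[C.1]
\item \emph{Cell $c$ is bounded by two legs of a vertex $v$.} Each of them ends on the edge
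that contains the other, so in both cases the target is $v$. Thus both legs have a bend, and
R.2 gives both bends to $c$.

\item \emph{Cell $c$ is bounded by two legs $vx$, $vy$ and an inner piece $xy$ of an edge
$e$.} If $xy$ has a bend that is convex for $c$, then R.1 gives it to $c$. Otherwise, both
legs end on the same wall of $e$. Their common target $q$ is a node of $G'$, so it is not in
the interior of $xy$. We may therefore assume that $q,x,y$ appear in this order along $e$,
possibly with $q=x$. Then the leg $vy$ has a bend, and R.2 gives it to $c$.

\item \emph{Cell $c$ is bounded by $k\in\{2,3\}$ inner pieces.} Walk around this simple
polygon with $c$ on the left. The total turn is $\pm360^\circ$. We turn left by $90^\circ$
at each of the $k$ crossings, and by less than $180^\circ$ in either direction at each of
the at most $k$ bends. So the total turn exceeds $-k\cdot90^\circ$, and it must be
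$+360^\circ$. The bends thus contribute $(4-k)\cdot 90^\circ$, which requires a left turn if
$k=3$, and two left turns if $k=2$. These bends are convex for $c$, and R.1 gives them
to~$c$.
\end{enumerate}
In each case, $c$ receives at least $4-s(c)$ bends.
\end{proof}

We now count the cells inside a face. In the next two proofs, we write $m,\ell,h,t$ for
$m(f),\ell(f),h(f),t(f)$.

\begin{lemma}
\label{lem:crossed}
Every face $f$ satisfies $m(f)\leq 2t(f)$.
\end{lemma}

\begin{proof}
Let $r$ be the number of crossings in $f$, so that the crossed edges in $f$ consist of
$m+2r$ pieces. The boundary of $f$ and these $r$ points form $h+r$ components. Insert the
pieces one at a time. At most $h+r-1$ insertions join two components, and each of the others
splits a region of $f$ in two. Hence, $f$ contains at least
$1+(m+2r)-(h+r-1)=m+r+2-h$ cells.

The sizes of these cells add up to $2\ell+2(m+2r)$, and together they receive at most $m$
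bends. By Lemma~\ref{lem:bends},
\[
4(m+r+2-h)\;\leq\; 2\ell+2(m+2r)+m ,
\]
that is, $m\leq 2\ell+4h-8=2t$.
\end{proof}

\begin{lemma}
\label{lem:face}
Every face $f$ satisfies $m(f)+\frac12\ell(f)\leq\frac{11}{4}\,t(f)$.
\end{lemma}

\begin{proof}
If $t\geq4$, then $\ell\leq t+2\leq\frac32t$, and Lemma~\ref{lem:crossed} gives
$m+\frac12\ell\leq 2t+\frac34t$.

Let $t\leq3$, that is, $\ell+2h\leq7$. Since $2n-4\geq4$, Eq.~\ref{eq:sums} shows that $f$ is
not the only face. So its boundary contains a cycle, and $\ell\geq3$. This leaves $h=1$ or
$h=2$.

If $h=1$, then $\ell=t+2\leq5$. The boundary has $d$ vertices, where $3\leq d\leq\ell$, and
at least $d$ edges. As $G$ is simple, $m\leq\binom d2-d\leq\binom\ell2-\ell$. Hence,
$m+\frac12\ell\leq\frac12\ell(\ell-2)\leq\frac52t$.

If $h=2$, then the boundary is a triangle together with an isolated vertex. Here $t=\ell=3$
and $m\leq3$, so $m+\frac12\ell\leq\frac32t$.
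\end{proof}

The theorem of Angelini et al.\ follows by summation.

\begin{theorem}
\label{thm:main}
A $1$-bend RAC graph with $n\geq3$ vertices has at most $5.5n-11$ edges.
\end{theorem}

\begin{proof}
The claim is trivial for $n=3$. For a connected graph with $n\geq4$, Eq.~\ref{eq:sums} and
Lemma~\ref{lem:face} give
\[
|E|=\sum_f\Bigl(m(f)+\frac{\ell(f)}{2}\Bigr)\leq\frac{11}{4}\sum_f t(f)
=\frac{11}{4}(2n-4)=5.5n-11 .
\]
In particular, a connected $1$-bend RAC graph with any number $n'\geq1$ of vertices has at
most $5.5(n'-1)$ edges. So a graph with two or more components also has at most $5.5(n-2)$
edges.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

We derived the bound $5.5n-11$ from one local rule for the bends and one count per face. The
proof also explains the coefficient $5.5$: Lemma~\ref{lem:face} can hold with equality only
if the boundary of the face is a single walk of length six and the face contains eight
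crossed edges. Such a face accounts for eleven edges and four triangles.

Two questions remain open, as far as we know. The first is the exact additive constant for
$1$-bend RAC graphs. The second is the edge density of general $2$-bend RAC graphs, which
lies between $10n-O(1)$~\cite{apRAC,density} and $20n-24$~\cite{Toth}. It would be
interesting to know whether a rule similar to R.2 can handle empty lenses in that setting
as well.

\begin{thebibliography}{10}

\bibitem{ABFK}
Angelini, P., Bekos, M.A., F\"orster, H., Kaufmann, M.: On RAC drawings of graphs with one
bend per edge. In: Graph Drawing and Network Visualization (GD 2018), pp. 123--136.
Springer (2018). arXiv:1808.10470

\bibitem{ABFKj}
Angelini, P., Bekos, M.A., F\"orster, H., Kaufmann, M.: On RAC drawings of graphs with one
bend per edge. Theor. Comput. Sci. 828, 42--54 (2020)

\bibitem{apRAC}
Angelini, P., Bekos, M.A., Katheder, J., Kaufmann, M., Pfister, M., Ueckerdt, T.:
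Axis-parallel right angle crossing graphs. arXiv:2306.17073 (2023)

\bibitem{AFKMT}
Arikushi, K., Fulek, R., Keszegh, B., Mori\'c, F., T\'oth, C.D.: Graphs that admit right
angle crossing drawings. Comput. Geom. 45(4), 169--177 (2012)

\bibitem{DEL}
Didimo, W., Eades, P., Liotta, G.: Drawing graphs with right angle crossings. Theor.
Comput. Sci. 412(39), 5156--5166 (2011)

\bibitem{survey}
Didimo, W., Liotta, G., Montecchiani, F.: A survey on graph drawing beyond planarity.
arXiv:1804.07257 (2018)

\bibitem{FKM}
Fulek, R., Keszegh, B., Mori\'c, F.: Drawing graphs with orthogonal crossings.
arXiv:1001.3117 (2010)

\bibitem{HEH}
Huang, W., Eades, P., Hong, S.: Larger crossing angles make graphs easier to read. J. Vis.
Lang. Comput. 25(4), 452--465 (2014)

\bibitem{density}
Kaufmann, M., Klemz, B., Knorr, K., Reddy, M.M., Schr\"oder, F., Ueckerdt, T.: The Density
Formula: One lemma to bound them all. In: Graph Drawing and Network Visualization (GD
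2024). LIPIcs, vol. 320 (2024). arXiv:2311.06193

\bibitem{Toth}
T\'oth, C.D.: On RAC drawings of graphs with two bends per edge. arXiv:2308.02663 (2023)

\end{thebibliography}
\end{document}
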